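\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}

\title{Asymptotics of the bead representations of $\Out(F_n)$ and\\ the top weight cohomology of $\calM_{2,N}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bead representations $U^I_\lambda$ and $U^{II}_\lambda$ of $\Out(F_n)$ are the cokernel and the kernel of a differential computing Hochschild-Pirashvili homology on a wedge of circles. Turchin and Willwacher asked for their dimensions and composition factors. We study this problem as the number $N$ of beads grows, and find a phase transition at Hodge degree $\log N$. To leading order, the homology below this degree lies in $U^{II}$ and the homology above it lies in $U^I$. This determines the multiplicities asymptotically for Plancherel-almost all $\lambda$, as well as the dimension of $U^I_\lambda$. As an application, the top weight cohomology of $\calM_{2,N}$ has dimension asymptotic to $N!/12$ in degree $N+3$. In degree $N+4$ its dimension is $o(N!)$, but at least $N!\,N^{\log 2-1-o(1)}$.
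\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The higher Hochschild homology of Pirashvili~\cite{Pi}, evaluated on a wedge of $n$ circles, is a representation of $\Out(F_n)$. Turchin and Willwacher~\cite{TW} showed that it carries a Hodge filtration with graded quotients factoring through $\GL(n,\Z)$, while the representation itself in general does not. Taking coefficients in a square-zero coalgebra, they attached to every partition $\lambda$ two \emph{bead representations} $U^I_\lambda$ and $U^{II}_\lambda$. They posed the problem of finding the dimensions of these representations and the multiplicities in their associated graded~\cite[Section~2.5]{TW}.

The same representations have since turned up in several places. They enter the computation of hairy graph homology~\cite{TW2}, see also~\cite{CW}. They are related to the injective objects among outer polynomial functors on free groups~\cite{PV}, and to the homology of free Lie algebras~\cite{Po}. They describe the compactly supported cohomology of configuration spaces of graphs~\cite{GH}, and through it the top weight cohomology of the moduli space $\calM_{2,N}$~\cite{BCGY}. In each of these settings the difference $U^I_\lambda-U^{II}_\lambda$ is an explicit Euler characteristic, and the difficulty is to separate the two terms. This has been done for special $\lambda$ in~\cite{TW,PV}. Gadish and Hainaut~\cite{GH} did it for up to ten beads, and for several infinite families of composition factors, among them the symmetric and exterior powers. To our knowledge even the leading term of the total dimension was not known.

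Here we separate the two terms asymptotically, in the range of Hodge degrees where almost all of the homology is found.

\subsection*{Notation}
Vector spaces are over $\Q$. The rank $n\geq 2$ is fixed, constants may depend on it, and $N\to\infty$. Logarithms are natural. We put $x_+=\max(x,0)$ and $x^{(j)}=x(x+1)\cdots(x+j-1)$. The Stirling numbers $c(N,m)$ are defined by $x^{(N)}=\sum_m c(N,m)x^m$.

Let $H=H^1(\vee_nS^1;\Q)$, with basis $h_1,\dots,h_n$. A partition $\mu$ gives an irreducible representation $V_\mu$ of the symmetric group and a Schur module $S_\mu H$ of $\GL(H)$. We write $U^I(N)$ and $U^{II}(N)$ for the two homology groups of the bead complex with $N$ distinct beads, so that $U^I_\lambda=U^I(N)\otimes_{\bbS_N}V_\lambda$, and similarly for $U^{II}_\lambda$. Their graded pieces of Hodge degree $m$ are $U^I(N,m)$ and $U^{II}(N,m)$. The definitions are recalled in Section~\ref{s:complex}.

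The Plancherel measure gives a partition $\lambda$ of $N$ the probability $(\dim V_\lambda)^2/N!$, and $\E_\lambda$ is the corresponding expectation. A statement holds for \emph{almost all} $\lambda$ if its probability tends to~$1$.

\subsection*{Main results}

The Euler characteristic in Hodge degree $m$ is $n^m\bigl(c(N-1,m-1)-c(N-1,m)\bigr)$. It changes sign near $m=\log N$. Our main theorem says that, to leading order, it conceals no cancellation.

\begin{thm}\label{t:rank}
Suppose that $m/\log N\to y$, where $0<y<\infty$. Then
\[
\frac{\dim U^I(N,m)}{n^m\,c(N-1,m)}\longrightarrow (y-1)_+,
\qquad
\frac{\dim U^{II}(N,m)}{n^m\,c(N-1,m)}\longrightarrow (1-y)_+ .
\]
\end{thm}

The same is true for individual composition factors. Let $a^I_{\lambda\mu}$ and $a^{II}_{\lambda\mu}$ be the multiplicities of $S_\mu H$ in $\gr U^I_\lambda$ and $\gr U^{II}_\lambda$. Put
\[
\delta=\frac{c(N-1,m-1)-c(N-1,m)}{N!},\qquad D=\frac{n^m\,c(N-1,m)}{N!}.
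\]

\begin{thm}\label{t:mult}
Under the assumption of Theorem~\ref{t:rank}, one has $n^m\delta=(y-1+o(1))D$ and
\[
\E_\lambda\sum_{\mu\vdash m}\dim S_\mu H\cdot\left(
\left|\frac{a^I_{\lambda\mu}}{\dim V_\lambda}-\delta_+\dim V_\mu\right|+
\left|\frac{a^{II}_{\lambda\mu}}{\dim V_\lambda}-(-\delta)_+\dim V_\mu\right|\right)=o(D).
\]
\end{thm}

All but a vanishing fraction of $U^I(N)$ lies in Hodge degrees $(n+o(1))\log N$, see Remark~\ref{r:typical}. So the case $y=n$ already describes almost all of this representation. For the total dimensions we obtain the following.

\begin{thm}\label{t:dim}
Let $A>0$ and $\varepsilon>0$. For almost all partitions $\lambda$ of $N$,
\[
\frac{\dim U^I_\lambda}{\dim V_\lambda}=\binom{N+n-2}{n-2}\Bigl(1+O\bigl((\log N)^{-A}\bigr)\Bigr),
\qquad
N^{\log n-1-\varepsilon}\leq\frac{\dim U^{II}_\lambda}{\dim V_\lambda}\leq\frac{N^{n-2}}{(\log N)^{A}} .
\]
\end{thm}

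Let $B^i=\mathrm{Gr}^W_{2N+6}H^i(\calM_{2,N};\Q)$ be the top weight cohomology. Chan~\cite{Ch} showed that it vanishes unless $i=N+3$ or $N+4$, and that $\dim B^{N+3}-\dim B^{N+4}=N!/12$ for $N\geq4$. Further small cases are computed in~\cite{BCGY}, and super-exponential lower bounds are given in~\cite{GH}.

\begin{thm}\label{t:moduli}
For every $A>0$,
\[
\dim B^{N+3}=\frac{N!}{12}\Bigl(1+O\bigl((\log N)^{-A}\bigr)\Bigr),\qquad
N!\,N^{\log 2-1-o(1)}\leq\dim B^{N+4}=O\left(\frac{N!}{(\log N)^{A}}\right).
\]
For almost all $\lambda$, the multiplicity of $V_\lambda$ is $(\frac1{12}+o(1))\dim V_\lambda$ in $B^{N+3}$, and $o(\dim V_\lambda)$ in $B^{N+4}$.
\end{thm}

These results are asymptotic. We do not obtain a closed formula for a given $\lambda$, nor the exact order of growth of the total dimension of $U^{II}$.

The proof starts from the fact that $U^{II}(N)$ is a space of invariants for a free Lie algebra $\ff$ of inner derivations. This point of view goes back to Powell and Vespa~\cite{PV,Po}. The new step is to degenerate the relevant $\ff$-module into tensor products of about $\log_2N$ small, independent random modules (Section~\ref{s:windows}). On such a product, any fixed number of basis elements of $\ff$ can be made to act on separate factors, each as a lowering operator of $\mathfrak{sl}_2$ (Section~\ref{s:tensor}). A basis element of degree $k$ then cuts down the invariants by a factor $(1-t^k)_+$, where $t=y/n$. By Witt's identity these factors multiply to $(1-y)_+$.

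\section{The bead complex and inner derivations}\label{s:complex}

\subsection{The complex and its Euler characteristic}
For a finite set $S$, let $L_S$ be the free Lie algebra on generators $x_i$, $i\in S$, which we call beads. Let $M(S)$ be the part of $\Sym(L_S\otimes H)$ that is linear in each bead. It is graded by the symmetric power, which is the \emph{Hodge degree}. It splits over the set partitions $\pi$ of $S$:
\begin{equation}\label{eq:partitions}
M(S)=\bigoplus_\pi M_\pi,\qquad M_\pi=\bigotimes_{B\in\pi}\mathsf{Lie}(B)\otimes H,\qquad \dim\mathsf{Lie}(B)=(|B|-1)!\,.
\end{equation}
We write $M(N)$ when $S=[N]=\{1,\dots,N\}$. Then $\dim M(N)_m=n^mc(N,m)$.

By~\cite[Sections~1.1 and~2.5]{TW}, the spaces $U^I(N,m)$ and $U^{II}(N,m)$ are the cokernel and the kernel of
\begin{equation}\label{eq:complex}
\bigoplus_{i=1}^N x_i\otimes M([N]\setminus\{i\})_m\longrightarrow M(N)_m,\qquad x_i\otimes p\mapsto \ad(x_i)\,p .
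\end{equation}
In~\cite{TW} the generators have odd degree, whereas ours have degree zero. This tensors the complex with the sign representation and transposes $\lambda$, which affects none of our statements.

The Poincar\'e-Birkhoff-Witt theorem identifies $M(N)$ with the span of all arrangements of the beads on $n$ strings. So, after summing over $m$, the two terms of~\eqref{eq:complex} are free $\Q[\bbS_N]$-modules of ranks $\binom{N+n-2}{n-1}$ and $\binom{N+n-1}{n-1}$. Hence
\begin{equation}\label{eq:eulerdim}
\dim U^I_\lambda-\dim U^{II}_\lambda=\binom{N+n-2}{n-2}\dim V_\lambda .
\end{equation}

We also need the full character, which is a standard computation. Let $\chi(\sigma;z)$ be the trace of $\sigma\in\bbS_N$ together with $\mathrm{diag}(z_1,\dots,z_n)\in\GL(H)$ on the virtual module $\sum_m\bigl(U^I(N,m)-U^{II}(N,m)\bigr)$.

\begin{lemma}\label{l:char}
Put $Q_d=\frac1d\sum_{e\mid d}\text{\rm M\"ob}(e)\,\bigl(z_1^{d/e}+\dots+z_n^{d/e}\bigr)$. If $\sigma$ has $j_d$ cycles of length $d$, then
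\[
\chi(\sigma;z)=(Q_1-1)^{(j_1)}\prod_{d\geq2}d^{\,j_d}\,Q_d^{(j_d)} .
\]
\end{lemma}

\begin{proof}
The Frobenius characteristic of the free Lie algebra is $-\sum_e\frac{\text{M\"ob}(e)}{e}\log(1-p_e)$, see~\cite{Re}. Therefore that of $\Sym(L\otimes H)$ is $\prod_d(1-p_d)^{-Q_d}$, and that of the complex~\eqref{eq:complex} is the same series multiplied by $1-p_1$. The trace of $\sigma$ is $\prod_d d^{j_d}j_d!$ times the coefficient of $\prod_dp_d^{j_d}$.
\end{proof}

For $\sigma=1$ we get $(Q_1-1)Q_1^{(N-1)}$, where $Q_1=z_1+\dots+z_n$. Thus, as virtual $\GL(H)$-modules,
\begin{equation}\label{eq:euler}
U^I(N,m)-U^{II}(N,m)=\bigl(c(N-1,m-1)-c(N-1,m)\bigr)\,H^{\otimes m}.
\end{equation}

\subsection{Inner derivations}
Let $\ff=\bigoplus_{k\geq1}\ff_k$ be the free Lie algebra on $n$ generators, and put $\gamma_k=\dim\ff_k$. Let $L$ be any Lie algebra. An element $u\in\ff_k$ defines a polynomial vector field of degree $k+1$ on $L\otimes H$:
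\begin{equation}\label{eq:field}
\sum_jX_j\otimes h_j\longmapsto\sum_j\,[u(X_1,\dots,X_n),X_j]\otimes h_j .
\end{equation}
Its polarization is a linear map $\Sym^{k+1}(L\otimes H)\to L\otimes H$. We extend this map to a coderivation $\xi_u$ of $\Sym(L\otimes H)$. The operator $\xi_u$ is natural in $L$ and lowers the Hodge degree by $k$. The vector fields~\eqref{eq:field} come from the inner derivations of $\ff$, so $[\xi_v,\xi_u]=\xi_{[u,v]}$. For the $j$-th generator of $\ff$ we get the operator
\[
\xi_j\Bigl(\prod_i(a_i\otimes h_{j_i})\Bigr)=\sum_{i\,:\,j_i=j}\ad(a_i)\Bigl(\prod_{i'\neq i}(a_{i'}\otimes h_{j_{i'}})\Bigr).
\]

By a \emph{module} we shall mean a finite-dimensional graded space $X$ with operators $\xi_1,\dots,\xi_n$ of degree $-1$. The operators $\xi_u$ are then defined by the commutation rule above, and they act on tensor products by the Leibniz rule. Put
\[
K(X)=\bigcap_j\ker\xi_j=\bigcap_{u\in\ff}\ker\xi_u,\qquad K(N)=K(M(N)).
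\]

\begin{prop}\label{p:reduction}
The complex~\eqref{eq:complex} is quasi-isomorphic to
\[
M(N-1)_m\longrightarrow H\otimes M(N-1)_{m-1},\qquad p\mapsto\sum_jh_j\otimes\xi_jp .
\]
In particular $\dim U^{II}(N,m)=\dim K(N-1)_m$.
\end{prop}

\begin{proof}
Let $L'=L_{[N-1]}$, and let $T$ be its enveloping algebra, the free associative algebra on $x_1,\dots,x_{N-1}$. The part of $L_{[N]}$ linear in $x_N$ is the free $T$-module on $x_N$. So the part of $\Sym^m(L_{[N]}\otimes H)$ linear in $x_N$ is $T\otimes P$ with the diagonal action, where $P=H\otimes\Sym^{m-1}(L'\otimes H)$. This is a free $T$-module on $1\otimes P$.

It follows that~\eqref{eq:complex} is injective on the sum of the terms with $i<N$. The cokernel of this restriction is the multilinear part of $P$, that is $H\otimes M(N-1)_{m-1}$. In this cokernel, for $a\in L'$,
\[
([x_N,a]\otimes h)\cdot q=-(\ad(a)x_N\otimes h)\cdot q\equiv(x_N\otimes h)\cdot\ad(a)q .
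\]
Hence the term with $i=N$ maps to it by the stated formula.
\end{proof}

\begin{lemma}\label{l:faithful}
For $0\neq u\in\ff_k$, the map $\xi_u\colon M(k+1)_{k+1}\to M(k+1)_1$ is nonzero. In all other degrees $\xi_u$ vanishes on $M(k+1)$, and the elements of $\ff$ of degree greater than $k$ act on $M(k+1)$ by zero.
\end{lemma}

\begin{proof}
The map in question is the complete multilinearization of~\eqref{eq:field}. The Lie polynomials $[u,X_j]$ are not all zero, since $\ff$ has trivial centre. In characteristic zero, multilinearization is injective. The rest follows because $M(k+1)$ lives in degrees $1,\dots,k+1$.
\end{proof}

\section{Invariants in tensor products}\label{s:tensor}

For a graded space $X$ put $P_X(t)=\sum_m\dim X_m\,t^m$. For a nonzero module $X$ and $t>0$ put
\[
\kappa_X(t)=P_{K(X)}(t)/P_X(t),\qquad \kappa_N(t)=\kappa_{M(N)}(t).
\]
We will bound these ratios by passing to leading terms.

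\begin{lemma}\label{l:leading}
Let a finite-dimensional graded space have a second grading, by a real \emph{weight}. Let $\alpha_i$ be operators that are homogeneous for the first grading, such that $\alpha_i$ raises the weight by at most $g_i$. Let $\bar\alpha_i$ be the component of $\alpha_i$ that raises it by exactly $g_i$. Then $\dim\bigcap_i\ker\alpha_i\leq\dim\bigcap_i\ker\bar\alpha_i$ in each degree.
\end{lemma}

\begin{proof}
The components of highest weight of the vectors in the first space span a space of the same dimension. This space is contained in the second one.
\end{proof}

For example, take minus the degree in $X$ as the weight on $X\otimes Y$. This gives
\begin{equation}\label{eq:onefactor}
P_{K(X\otimes Y)}\leq P_{K(X)}\,P_Y\qquad\text{coefficientwise.}
\end{equation}

\begin{prop}\label{p:tensor}
Fix $k_0\geq1$ and $t>0$. There is a constant $C$ with the following property. Let $s\geq1$, and let $X=\bigotimes_wM(a_w)$ have at least $s\gamma_k$ factors $M(k+1)$ for each $k=1,\dots,k_0$. Then
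\[
\kappa_X(t)\leq\prod_{k=1}^{k_0}\Bigl((1-t^k)_++\frac{C}{\sqrt s}\Bigr)^{\gamma_k}.
\]
\end{prop}

\begin{proof}
\emph{A triangular basis.} We choose a homogeneous basis $u_1,u_2,\dots$ of $\ff_1\oplus\dots\oplus\ff_{k_0}$, listed by increasing degree. With $k=\deg u_i$, we also choose vectors $v_i\in M(k+1)_{k+1}$ and linear forms $\ell_i$ on $M(k+1)_1$, such that
\begin{equation}\label{eq:triangular}
\ell_i(\xi_{u_i}v_i)=1,\qquad \ell_i(\xi_{u_j}v_i)=0\quad\text{for $j>i$ with }\deg u_j=k .
\end{equation}
To do so, take any nonzero element of $\ff_k$ as the first $u_i$, and find $v_i$ and $\ell_i$ by Lemma~\ref{l:faithful}. Then repeat inside the hyperplane $\{u:\ell_i(\xi_uv_i)=0\}$.

\emph{Separating the operators.} For each $i$ reserve $s$ factors $M(\deg u_i+1)$ of $X$, using different factors for different~$i$. Fix real numbers $\varepsilon_1>\varepsilon_2>\dots>0$. In a factor reserved for $i$, choose a homogeneous basis that contains $v_i$ and a vector $v_i'$ whose coordinate function is $\ell_i$. Give weight $\varepsilon_i$ to $v_i'$ and to all basis vectors of top degree other than $v_i$. Give weight $0$ to the remaining basis vectors, and to the factors that are not reserved.

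Consider the action of $\xi_{u_j}$ on a factor reserved for $i$.
\begin{itemize}
\item If $i>j$, it raises the weight by at most $\varepsilon_i<\varepsilon_j$.
\item If $i\leq j$, then by Lemma~\ref{l:faithful} it can only map the top degree to degree $1$. The only matrix entry that could raise the weight is the one from $v_i$ to $v_i'$. By~\eqref{eq:triangular} and Lemma~\ref{l:faithful}, this entry is $0$ for $i<j$ and $1$ for $i=j$.
\end{itemize}
So $\xi_{u_j}$ raises the weight on $X$ by at most $\varepsilon_j$. Its leading term $E_j$ is the sum, over the factors reserved for $j$, of the elementary operator $v_j\mapsto v'_j$. The $E_j$ act on disjoint sets of factors. By Lemma~\ref{l:leading},
\begin{equation}\label{eq:product}
\kappa_X(t)\leq\prod_j\frac{P_{\ker E_j}(t)}{P_{Y_j}(t)^s},\qquad Y_j=M(\deg u_j+1),
\end{equation}
where $E_j$ is regarded as an operator on $Y_j^{\otimes s}$.

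\emph{One operator.} Drop the index $j$, and put $k=\deg u_j$ and $q=t^k$. Write $Y=Y'\oplus Y''$, where $Y'$ is spanned by $v,v'$ and $Y''$ by the other basis vectors. Then $Y^{\otimes s}$ is a direct sum of spaces $Y'^{\otimes a}\otimes Y''^{\otimes(s-a)}$. If these are weighted by their Poincar\'e polynomials at $t$, the number $a$ is binomially distributed, with parameters $s$ and $\rho=P_{Y'}(t)/P_Y(t)>0$.

On $Y'^{\otimes a}$, the operator $E$ is a lowering operator of $\mathfrak{sl}_2$, as for the Boolean lattice in~\cite{Pr}. Put $b=\lfloor a/2\rfloor$. On the part with $r$ copies of $v$, the kernel has dimension $\binom ar-\binom a{r-1}$ if $r\leq b$, and is zero otherwise. Its share of $P_{Y'}(t)^a$ is therefore
\[
\frac1{(1+q)^a}\Biggl((1-q)\sum_{r\leq b}\binom arq^r+\binom abq^{b+1}\Biggr)\leq(1-q)_++\frac{\max(1,q)}{\sqrt{a+1}} .
\]
Here we used $1+q\geq2\sqrt q$ and $\binom ab\leq2^a/\sqrt{a+1}$. The expectation of $1/(a+1)$ is at most $1/(\rho s)$, so that of $1/\sqrt{a+1}$ is at most $1/\sqrt{\rho s}$. This bounds each factor of~\eqref{eq:product} as required.
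\end{proof}

\section{Degeneration to a random tensor product. Proof of Theorem~\ref{t:rank}}\label{s:windows}

\subsection{The degeneration}
Cut $[N]$ into consecutive intervals $I_0<I_1<\dots<I_W$. For a set partition $\pi$ of $[N]$, let $a_w(\pi)$ be the number of elements of $I_w$ whose block has its minimum in $I_w$.

\begin{lemma}\label{l:windows}
There is a weight grading on $M(N)$ that the operators $\xi_j$ do not raise, and whose weight-preserving components $\bar\xi_j$ have the following property. For every $(a_0,\dots,a_W)$, the sum of the $M_\pi$ with $a_w(\pi)=a_w$ for all $w$ is invariant under the $\bar\xi_j$. As a module, it is a direct sum of copies of $M(a_0)\otimes\dots\otimes M(a_W)$.
\end{lemma}

\begin{proof}
Say that a block has \emph{level} $w$ if its minimum lies in $I_w$. Let $\omega(i)$ be the level of the block containing~$i$, and give $M_\pi$ the weight $\sum_i\omega(i)$. Each term of $\xi_j$ merges two blocks, and the merged block has the smaller of the two levels. So the weight is not raised, and $\bar\xi_j$ consists of the terms that merge blocks of equal level. In particular $\bar\xi_j$ preserves the function $\omega$.

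Fix $\omega$, and put $S_w=\omega^{-1}(w)$ and $A_w=S_w\cap I_w$, so that $|A_w|=a_w$. A subset of $S_w$ has level $w$ exactly when it meets $A_w$. Let $\mathfrak a_w$ be the ideal of $L_{S_w}$ generated by the $x_a$ with $a\in A_w$. Then the sum of the $M_\pi$ with the given $\omega$ is the tensor product over $w$ of the multilinear parts of $\Sym(\mathfrak a_w\otimes H)$. The $\bar\xi_j$ act on it by the Leibniz rule.

By Lazard elimination~\cite[Chapter~0]{Re}, the Lie algebra $\mathfrak a_w$ is free on the elements
\[
\ad(x_{i_1})\cdots\ad(x_{i_p})\,x_a,\qquad a\in A_w,\quad p\geq0,\quad i_1,\dots,i_p\in S_w\setminus A_w .
\]
A monomial linear in all beads of $S_w$ involves exactly one such generator for each $a\in A_w$. Each choice of these generators that uses every bead once contributes a copy of $M(a_w)$. By naturality of the $\xi_j$, this is a decomposition of modules.
\end{proof}

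Fix $t>0$ and put $\theta=nt$. By~\eqref{eq:partitions}, the numbers $P_{M_\pi}(t)/P_{M(N)}(t)$ form the Ewens distribution with parameter $\theta$ on set partitions. This distribution is generated by the Chinese restaurant process~\cite[Chapter~3]{Pit}: the element $i$ opens a new block with probability $\theta/(\theta+i-1)$, and joins an existing block $B$ with probability $|B|/(\theta+i-1)$. Lemmas~\ref{l:leading} and~\ref{l:windows} give
\begin{equation}\label{eq:expect}
\kappa_N(t)\leq\E_\pi\Bigl[\kappa_{M(a_0(\pi))\otimes\dots\otimes M(a_W(\pi))}(t)\Bigr].
\end{equation}

\begin{prop}\label{p:kappa}
For every $t>0$ one has $\limsup_{N}\kappa_N(t)\leq(1-nt)_+$. Moreover $\kappa_N(1)=O((\log N)^{-A})$ for every $A>0$.
\end{prop}

\begin{proof}
Take $I_0=\{1\}$ and $I_w=(2^{w-1},2^w]\cap[N]$. Given the past of the process, an element $i\in I_w$ is counted by $a_w$ with probability $(\theta+a)/(\theta+i-1)$, where $a$ is the number of elements of $I_w$ counted so far. This does not depend on what happened in the earlier intervals. So the random variables $a_w$ are independent.

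Let $r\geq1$ be fixed, and let $I_w=(J,2J]$ with $J>r$. Then
\[
\mathbb P(a_w=r)\geq\binom Jr\Bigl(\frac\theta{\theta+2J}\Bigr)^r\Bigl(\frac{J-r}{\theta+J}\Bigr)^J .
\]
The right-hand side has a positive limit as $J\to\infty$.

Now fix $k_0$. There are $\log_2N+O(1)$ intervals, so by Chernoff's bound there is $c>0$ with the following property. Outside an event of probability $O(N^{-c})$, each of the values $2,\dots,k_0+1$ is taken by at least $c\log N$ of the $a_w$. By~\eqref{eq:expect} and Proposition~\ref{p:tensor},
\[
\kappa_N(t)\leq\prod_{k=1}^{k_0}\Bigl((1-t^k)_++O\bigl((\log N)^{-1/2}\bigr)\Bigr)^{\gamma_k}+O(N^{-c}).
\]
For $t=1$ this gives the second claim, because $\gamma_1+\dots+\gamma_{k_0}$ is unbounded.

For general $t$, let $N\to\infty$ and then $k_0\to\infty$. We get $\limsup_N\kappa_N(t)\leq\prod_{k\geq1}(1-t^k)_+^{\gamma_k}$. For $t<1/n$ this product equals $1-nt$, by Witt's identity. It is non-negative and non-increasing in $t$, so it vanishes for $t\geq1/n$.
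\end{proof}

\subsection{Passing to a single Hodge degree}
Fix $J\geq1$, and let $e_i$ be the $i$-th elementary symmetric function of $\frac1J,\frac1{J+1},\dots,\frac1{N-2}$.

\begin{lemma}\label{l:ratio}
Uniformly for $1\leq i=O(\log N)$, one has $i\,e_i/e_{i-1}=\log N+O(\log\log N)$. Consequently, if $m/\log N\to y\in(0,\infty)$, then
\begin{equation}\label{eq:stirling}
\frac{c(N-1,m-1)}{c(N-1,m)}\longrightarrow y,\qquad c(N-1,m)=N!\;y^{-m}N^{y-2+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
One obtains $ie_i$ by multiplying each monomial of $e_{i-1}$ by the sum of the variables that do not occur in it. The sum of all variables is $\log N+O(1)$, and any $i-1$ of them add up to $O(\log\log N)$. This proves the first claim.

For $J=1$ we have $c(N-1,m)=(N-2)!\,e_{m-1}$, which gives the limit. Multiplying the successive ratios, we get $e_{m-1}=N^{o(1)}(\log N)^m/m!$. Stirling's formula finishes the proof.
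\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rank}]
Apply Lemma~\ref{l:windows} to $M(N-1)$ with two intervals, the first being $I_0=[J]$. Then $a_0=J$ for all $\pi$. So the degenerate module has the form $M(J)\otimes Y$, where
\[
P_Y(t)=\frac{P_{M(N-1)}(t)}{P_{M(J)}(t)}=\prod_{j=J}^{N-2}(j+nt).
\]
The coefficients of $P_Y$ are proportional to $n^ie_i$. By Lemma~\ref{l:leading} and~\eqref{eq:onefactor},
\[
\frac{\dim K(N-1)_m}{\dim M(N-1)_m}\leq
\frac{\sum_{r=1}^J\dim K(J)_r\;n^{-r}e_{m-r}/e_m}{\sum_{r=1}^J\dim M(J)_r\;n^{-r}e_{m-r}/e_m}.
\]
By Lemma~\ref{l:ratio} we have $e_{m-r}/e_m\to y^r$, so the right-hand side tends to $\kappa_J(y/n)$. Letting $J\to\infty$ and using Propositions~\ref{p:reduction} and~\ref{p:kappa}, we obtain
\[
\limsup\frac{\dim U^{II}(N,m)}{n^mc(N-1,m)}\leq(1-y)_+ .
\]
On the other hand, by~\eqref{eq:euler} and~\eqref{eq:stirling},
\[
\frac{\dim U^{II}(N,m)-\dim U^I(N,m)}{n^mc(N-1,m)}\longrightarrow1-y .
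\]
Since dimensions are non-negative, both limits in the theorem follow.
\end{proof}

\begin{rem}\label{r:typical}
By Proposition~\ref{p:reduction}, $\dim U^I(N,m)\leq n^mc(N-1,m-1)$. These bounds add up to $O(N!\,N^{n-2})$, and by~\eqref{eq:eulerdim} the dimension of $U^I(N)$ is at least of this order. After normalization, they are the probabilities that an Ewens partition of $[N-1]$ with parameter $n$ has $m-1$ blocks. The number of blocks is a sum of independent indicators, with mean $n\log N+O(1)$. Hence all but a vanishing fraction of $U^I(N)$ lies in Hodge degrees $(n+o(1))\log N$.
\end{rem}

\section{Decomposition into irreducibles. Proofs of Theorems~\ref{t:mult} and~\ref{t:dim}}\label{s:irreps}

Let $g$ be a virtual character of $\bbS_N$, and let $g_\lambda$ be the multiplicity of $V_\lambda$ in it. The orthogonality relations give
\begin{equation}\label{eq:variance}
\E_\lambda\,\frac{g_\lambda}{\dim V_\lambda}=\frac{g(1)}{N!},\qquad
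\E_\lambda\left|\frac{g_\lambda}{\dim V_\lambda}-\frac{g(1)}{N!}\right|^2=\frac1{N!^2}\sum_{\sigma\neq1}|g(\sigma)|^2 .
\end{equation}

\begin{lemma}\label{l:offdiag}
Fix $y>0$, and let $\|\chi(\sigma)\|$ be the maximum of $|\chi(\sigma;z)|$ on the torus $|z_1|=\dots=|z_n|=y/n$. Then
\[
\sum_{\sigma\neq1}\|\chi(\sigma)\|^2=O\bigl(N!^2N^{2y-5}\bigr).
\]
\end{lemma}

\begin{proof}
On this torus $|Q_1|\leq y$. Hence $|(Q_1-1)^{(j)}|\leq(y+1)\,y^{(j-1)}$ for $j\geq1$, and
\[
|(Q_1-1)^{(j)}|\leq C\,j!\,(j+1)^{y-2}\qquad\text{for all }j\geq0 .
\]
Also $|Q_d|\leq R^d$ with $R=\max(n,y)$, so that $|Q_d^{(j)}|\leq j!\,R^{dj}$.

Suppose that $\sigma$ moves $s\geq2$ points, and put $Z=\prod_{d\geq2}d^{j_d}j_d!$. By Lemma~\ref{l:char},
\[
\|\chi(\sigma)\|\leq C\,(N-s)!\,(N-s+1)^{y-2}R^sZ .
\]
The conjugacy class of $\sigma$ has $N!/((N-s)!\,Z)$ elements, and for each $s$ there are at most $2^s$ classes. The number $Z$ is a product of at most $s/2$ factors, each at most $N$, so $Z\leq N^{s/2}$. Finally, $(N-s)!\leq N!\,(e/N)^s$ and $N/s\leq N-s+1\leq N$. The sum in the lemma is therefore at most
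\[
C^2N!^2N^{2y-4}\sum_{s=2}^Ns^4\Bigl(\frac{2eR^2}{\sqrt N}\Bigr)^s=O\bigl(N!^2N^{2y-5}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mult}]
The estimate for $n^m\delta$ is the first part of~\eqref{eq:stirling}.

For a partition $\mu$ of $m$ with at most $n$ rows, let $g^\mu(\sigma)$ be the coefficient of the Schur polynomial $s_\mu(z)$ in $\chi(\sigma;z)$. This is a virtual character with multiplicities $g^\mu_\lambda=a^I_{\lambda\mu}-a^{II}_{\lambda\mu}$. By~\eqref{eq:euler} and Schur-Weyl duality, $g^\mu(1)/N!=\delta\dim V_\mu$.

By Weyl's formula, $g^\mu(\sigma)$ is an alternating sum of at most $n!$ coefficients of monomials of degree $m$ in $\chi(\sigma;z)$. So Cauchy's estimate gives $|g^\mu(\sigma)|\leq n!\,(n/y)^m\|\chi(\sigma)\|$. By~\eqref{eq:variance}, Lemma~\ref{l:offdiag} and~\eqref{eq:stirling},
\[
\E_\lambda\left|\frac{a^I_{\lambda\mu}-a^{II}_{\lambda\mu}}{\dim V_\lambda}-\delta\dim V_\mu\right|
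=O\bigl((n/y)^mN^{y-5/2}\bigr)\leq N^{-1/2+o(1)}D,
\]
uniformly in $\mu$. The sum $\sum_{\mu\vdash m}\dim S_\mu H$ is bounded by a polynomial in $m$. Hence
\begin{equation}\label{eq:difference}
\E_\lambda\sum_{\mu\vdash m}\dim S_\mu H\cdot\left|\frac{a^I_{\lambda\mu}-a^{II}_{\lambda\mu}}{\dim V_\lambda}-\delta\dim V_\mu\right|=o(D).
\end{equation}

Suppose that $y\geq1$. By~\eqref{eq:variance} and Theorem~\ref{t:rank},
\[
\E_\lambda\sum_{\mu\vdash m}\dim S_\mu H\cdot\frac{a^{II}_{\lambda\mu}}{\dim V_\lambda}=\frac{\dim U^{II}(N,m)}{N!}=o(D).
\]
Also $\sum_\mu\dim S_\mu H\cdot(-\delta)_+\dim V_\mu=n^m(-\delta)_+=o(D)$. Together with~\eqref{eq:difference}, these two estimates prove the theorem. For $y\leq1$ the roles of $U^I$ and $U^{II}$ are exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dim}]
By Propositions~\ref{p:reduction} and~\ref{p:kappa}, for every $A>0$,
\begin{equation}\label{eq:total}
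\E_\lambda\,\frac{\dim U^{II}_\lambda}{\dim V_\lambda}=\frac{\dim U^{II}(N)}{N!}=\kappa_{N-1}(1)\,\frac{n^{(N-1)}}{N!}=O\left(\frac{N^{n-2}}{(\log N)^{A+1}}\right).
\end{equation}
Markov's inequality gives the upper bound for $U^{II}_\lambda$, and then~\eqref{eq:eulerdim} gives the formula for $U^I_\lambda$.

For the lower bound, fix $y<1$ and take $m=\lfloor y\log N\rfloor$. By Theorem~\ref{t:mult}, for almost all $\lambda$ the part of $\gr U^{II}_\lambda$ of Hodge degree $m$ has dimension at least $\frac12(1-y)D\dim V_\lambda$. By~\eqref{eq:stirling},
\begin{equation}\label{eq:D}
D=N^{\,y\log(n/y)+y-2+o(1)} .
\end{equation}
The exponent $y\log(n/y)+y-2$ tends to $\log n-1$ as $y\to1$.
\end{proof}

\section{Curves of genus two. Proof of Theorem~\ref{t:moduli}}\label{s:moduli}

In this section $n=2$. Let $\Theta$ be the graph with two vertices joined by three edges, and let $G=\bbS_2\times\bbS_3$ be its automorphism group. It embeds in $\Out(F_2)=\GL(2,\Z)$ as a dihedral group of order $12$. This group contains $\pm1$, and its other ten elements have trace $0$ or $\pm1$. Let $\epsilon$ be the sign character of $\bbS_3$, viewed as a character of~$G$. We use three published results.
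\begin{itemize}
\item By~\cite{CGP}, $B^i\cong\tilde H_{2N+5-i}(\Delta_{2,N};\Q)$, where $\Delta_{2,N}$ is the moduli space of tropical curves.
\item By~\cite{BCGY}, $\tilde H^{i}(\Delta_{2,N};\Q)\cong\bigl(H_c^{i-2}(\Conf_N(\Theta);\Q)\otimes\epsilon\bigr)^G$.
\item By~\cite{GH}, the groups $H_c^N$ and $H_c^{N-1}$ of $\Conf_N(\Theta)$ are $U^I(N)$ and $U^{II}(N)$ respectively, as representations of $\bbS_N\times G$, up to a twist by the sign of $\bbS_N$.
\end{itemize}
Thus, up to this twist, $B^{N+3}$ and $B^{N+4}$ are the $\epsilon$-isotypic parts of $U^I(N)$ and $U^{II}(N)$. Since $G$ is finite, the Hodge filtration splits $G$-equivariantly.

\begin{proof}[Proof of Theorem~\ref{t:moduli}]
The upper bound for $\dim B^{N+4}$ follows from~\eqref{eq:total}. By Markov's inequality, so does the statement about multiplicities in $B^{N+4}$.

Up to the sign twist, the virtual character of $B^{N+3}-B^{N+4}$ is
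\[
g(\sigma)=\frac1{12}\sum_{\phi\in G}\epsilon(\phi)\,\chi(\sigma;z(\phi)),
\]
where $z(\phi)$ denotes the pair of eigenvalues of $\phi$ on $H$. By Lemma~\ref{l:char}, $\chi(1;z(\phi))=(\mathrm{tr}\,\phi-1)^{(N)}$. This is $N!$ for $\phi=1$, and it vanishes for $\phi\neq1$ when $N\geq4$. We recover Chan's formula $g(1)=N!/12$, and with it the estimate for $\dim B^{N+3}$.

The eigenvalues $z(\phi)$ have modulus $1$, so Lemma~\ref{l:offdiag} applies with $y=2$. By~\eqref{eq:variance}, the variance of $g_\lambda/\dim V_\lambda$ is $O(1/N)$. This proves the statement about multiplicities in $B^{N+3}$.

For the lower bound, fix $y<1$. Choose $m=y\log N+O(1)$ with $(-1)^m$ equal to the value of $\epsilon$ at $-1\in G$. The multiplicity of $\epsilon$ in $H^{\otimes m}$ is then $2^m/6+O(1)$. By~\eqref{eq:euler} and~\eqref{eq:stirling},
\[
\dim B^{N+4}\geq\bigl(c(N-1,m)-c(N-1,m-1)\bigr)\Bigl(\frac{2^m}6+O(1)\Bigr)=\Bigl(\frac{1-y}6+o(1)\Bigr)N!\,D .
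\]
It remains to use~\eqref{eq:D} and let $y\to1$.
\end{proof}

\medskip
{\bf Open problem:} Is $\dim U^{II}(N)=N!\,N^{\log n-1+o(1)}$? By Theorem~\ref{t:rank} and~\eqref{eq:D}, this is the size of the part of $U^{II}(N)$ just below the transition. A positive answer would follow if, for every $y>1$, the second ratio in Theorem~\ref{t:rank} were bounded by every negative power of $N$, uniformly in $m\geq y\log N$.

\begin{thebibliography}{BCGY}

\bibitem[BCGY]{BCGY} C.~Bibby, M.~Chan, N.~Gadish, C.~He~Yun. Homology representations of compactified configurations on graphs applied to $\calM_{2,n}$. \emph{Exp. Math.} 33 (2024), 611--623.

\bibitem[CW]{CW} A.~Carter, B.~C.~Ward. From configuration spaces to graph complexes via FA-modules. arXiv:2609.04033.

\bibitem[Ch]{Ch} M.~Chan. Topology of the tropical moduli spaces $\Delta_{2,n}$. \emph{Beitr. Algebra Geom.} 63 (2022).

\bibitem[CGP]{CGP} M.~Chan, S.~Galatius, S.~Payne. Topology of moduli spaces of tropical curves with marked points. In \emph{Facets of algebraic geometry}, Vol.~I, Cambridge Univ. Press, 2022.

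\bibitem[GH]{GH} N.~Gadish, L.~Hainaut. Configuration spaces on a wedge of spheres and Hochschild-Pirashvili homology. \emph{Ann. H. Lebesgue} 7 (2024).

\bibitem[Pi]{Pi} T.~Pirashvili. Hodge decomposition for higher order Hochschild homology. \emph{Ann. Sci. \'Ecole Norm. Sup.} 33 (2000), 151--179.

\bibitem[Pit]{Pit} J.~Pitman. \emph{Combinatorial stochastic processes}. Lecture Notes in Math. 1875, Springer, 2006.

\bibitem[Po]{Po} G.~Powell. Lie algebra homology with coefficients tensor products of the adjoint representation in relation to polynomial functors. Preprint, 2023.

\bibitem[PV]{PV} G.~Powell, C.~Vespa. Higher Hochschild homology and exponential functors. arXiv:1802.07574.

\bibitem[Pr]{Pr} R.~Proctor. Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and the Sperner property. \emph{SIAM J. Algebraic Discrete Methods} 3 (1982), 275--280.

\bibitem[Re]{Re} C.~Reutenauer. \emph{Free Lie algebras}. Oxford Univ. Press, 1993.

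\bibitem[TW]{TW} V.~Turchin, T.~Willwacher. Hochschild-Pirashvili homology on suspensions and representations of $\Out(F_n)$. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 52 (2019), 761--795.

\bibitem[TW2]{TW2} V.~Turchin, T.~Willwacher. Commutative hairy graphs and representations of $\Out(F_r)$. \emph{J. Topol.} 10 (2017), 386--411.

\end{thebibliography}

\end{document}
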